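\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pd}{\mathcal{P}_2}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Sch}{\mathrm{Sch}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A sharp rate for the entropic JKO scheme, uniform in the time step}
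\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entropic JKO scheme is obtained from the JKO scheme of time step $\tau$ by using the Schr\"odinger cost of parameter $\alpha\tau$ in place of the squared Wasserstein distance. Under convexity assumptions, Baradat and Cherf proved that the two schemes stay at distance $O(\sqrt\alpha+\sqrt\tau)$, a bound which does not vanish with the regularization.

Under the same assumptions, we prove a bound $O(\sqrt\alpha)$, uniform in the time step. The main ingredient is that one JKO step is $(1+\lambda\tau)^{-1}$-Lipschitz in the Wasserstein distance, for every proper lower semicontinuous functional which is $\lambda$-convex along generalized geodesics. We then show that our estimate is sharp. The example that we build also shows that these assumptions yield no uniform rate of convergence, as $\tau\to0$ with $\alpha$ fixed, towards the gradient flow with additional linear diffusion.
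\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical and entropic JKO schemes}
Let $\Pd(\R^d)$ be the space of probability measures whose second moment $M_2$ is finite, endowed with the Wasserstein distance $W_2$, and let $\F:\Pd(\R^d)\to\R\cup\{+\infty\}$. The typical example is
\begin{equation}\label{eq:explicit}
\F(\rho)=\int V\diff\rho+\frac12\int W*\rho\diff\rho+\int f(\rho(x))\diff x.
\end{equation}
For $\tau,\alpha>0$, the steps of the scheme of Jordan, Kinderlehrer and Otto~\cite{JKO} and of its entropic version, due to Peyr\'e~\cite{Peyre}, are
\begin{align}
J^0_\tau(\mu)&\in\argmin_{\rho\in\Pd(\R^d)}\left\{\frac{W_2^2(\mu,\rho)}{2\tau}+\F(\rho)\right\},\tag{JKO}\label{JKO}\\
J^\alpha_\tau(\mu)&\in\argmin_{\rho\in\Pd(\R^d)}\left\{\frac{\Sch^{\alpha\tau}(\mu,\rho)}{\tau}+\F(\rho)\right\}.\tag{Ent JKO}\label{EJKO}
\end{align}
The Schr\"odinger cost $\Sch^{\alpha\tau}$ is recalled in Subsection~\ref{sub:sch}. Its practical advantage is that it can be computed by the Sinkhorn algorithm. We write $J^0_{n,\tau}(\mu)$ and $J^\alpha_{n,\tau}(\mu)$ for the result of $n$ steps. Our statements hold for every choice of minimizers in~\eqref{EJKO}.

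Given an initial datum $\mu_0$, we call $\rho^0$ and $\rho^\alpha$ the Wasserstein gradient flows of $\F$ and $\F+\frac\alpha2H$, where $H$ is the Boltzmann entropy. Formally,
\[
\partial_t\rho^\alpha-\operatorname{div}\Big(\rho^\alpha\nabla\frac{\delta\F}{\delta\rho}(\rho^\alpha)\Big)=\frac\alpha2\Delta\rho^\alpha .
\]
The classical scheme converges to $\rho^0$, with explicit rates under convexity assumptions~\cite{AGS}. Carlier, Duval, Peyr\'e and Schmitzer~\cite{CDPS} showed that the entropic scheme has the same limit if $\alpha|\ln\alpha|=O(\tau)$. For functionals of type~\eqref{eq:explicit} on the torus, Baradat, Hraivoronska and Santambrogio~\cite{BHS} identified the equation above as the limit when $\alpha$ is fixed. These two results are qualitative.

A quantitative comparison of the schemes was then obtained by Baradat and Cherf~\cite{BC}. Under Hypothesis~\ref{hyp} below with $\lambda=0$, and for $t=n\tau$, their main theorem reads
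\begin{equation}\label{eq:BC}
W_2\big(J^0_{n,\tau}(\mu_0),J^\alpha_{n,\tau}(\mu_0)\big)\le\sqrt{2\tau\big(\F(\mu_0)-\F(J^0_{n,\tau}(\mu_0))\big)}+\sqrt{\alpha t\big(H(\mu_0)-H(J^\alpha_{n,\tau}(\mu_0))+Kt\big)},
\end{equation}
with a similar statement for $\lambda\ne0$. As they point out, the right-hand side does not tend to $0$ with $\alpha$. We show that its first term can be deleted, and that the second one has the right size.

\subsection{Main results}
We denote by $\sigma_s$ the centered Gaussian of covariance $s\,\mathrm{Id}$ and by $I$ the Fisher information. Our assumptions are those of~\cite{BC}.

\begin{hypothesis}\label{hyp}
The functional $\F$ is proper, and there are $\lambda,K\in\R$ such that:
\begin{enumerate}
\item $\F$ is lower semicontinuous (l.s.c.) along narrowly converging sequences with bounded second moments;
\item $\F$ is $\lambda$-convex along generalized geodesics (Definition~\ref{def:convex});
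\item $\F(\mu*\sigma_s)\le\F(\mu)+Ks/2$ for all $\mu\in\Pd(\R^d)$ and $s\ge0$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}[Convergence estimate]\label{thm:main}
Let $\F$ satisfy Hypothesis~\ref{hyp}, let $\alpha,\tau>0$ with $1+\lambda\tau>0$, and let $\mu_0\in\Pd(\R^d)$ have finite entropy. For all $n\ge1$, with $t=n\tau$,
\begin{equation}\label{eq:main}
W_2^2\big(J^0_{n,\tau}(\mu_0),J^\alpha_{n,\tau}(\mu_0)\big)\le\alpha\,\Theta_n\left(H(\mu_0)-H(J^\alpha_{n,\tau}(\mu_0))+Kt-\frac\alpha4\int_0^tI(\bar\rho_s)\diff s\right).
\end{equation}
Here $\bar\rho$ is the curve joining the successive entropic iterates by entropic interpolations, and
\[
\Theta_n:=\tau\sum_{j=0}^{n-1}(1+\lambda\tau)^{-2j-1}=
\begin{cases}
t&\text{if }\lambda=0,\\[2pt]
\dfrac{1+\lambda\tau}{1+\lambda\tau/2}\cdot\dfrac{1-(1+\lambda\tau)^{-2n}}{2\lambda}&\text{if }\lambda\ne0.
\end{cases}
\]
\end{theorem}

For $\lambda=0$, discarding the Fisher information gives exactly~\eqref{eq:BC} without its first term. For $\lambda\neq0$, the term in $\sqrt\tau$ disappears as well, and $\Theta_n$ agrees with the prefactor in~\cite{BC} up to a factor $1+O(|\lambda|\tau)$. The restrictions $\F(\mu_0)<+\infty$ and $2\lambda_-\tau\le1$ of~\cite{BC} are no longer needed.

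\begin{corollary}\label{cor:rate}
In the setting of Theorem~\ref{thm:main}, assume $\F(\mu_0)<+\infty$ and fix $t,\alpha_0>0$. There is $C$, independent of $n$ and $\alpha$, such that for all $n>2\lambda_-t$ and $\alpha\le\alpha_0$,
\[
W_2\big(J^0_{n,t/n}(\mu_0),J^\alpha_{n,t/n}(\mu_0)\big)\le C\sqrt\alpha .
\]
If moreover $\lambda\ge0$ and the metric slope $|\partial\F|(\mu_0)$ is finite, then
\[
W_2\big(\rho^0(t),J^\alpha_{n,t/n}(\mu_0)\big)\le C\sqrt\alpha+\frac{t}{\sqrt2\,n}|\partial\F|(\mu_0).
\]
\end{corollary}

The last bound is of first order in the time step, whereas~\eqref{eq:BC} only gives $n^{-1/2}$, even for smooth data. These results rest on the following property of the classical scheme.

\begin{theorem}[Contraction of the JKO step]\label{thm:contraction}
Let $\F$ be proper, $W_2$-l.s.c.\ and $\lambda$-convex along generalized geodesics, and let $1+\lambda\tau>0$. Then~\eqref{JKO} has a unique minimizer for every $\mu\in\Pd(\R^d)$, and
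\[
W_2\big(J^0_\tau(\mu),J^0_\tau(\mu')\big)\le\frac{W_2(\mu,\mu')}{1+\lambda\tau}\qquad\text{for all }\mu,\mu'\in\Pd(\R^d).
\]
\end{theorem}

This is an equality for $\F=\frac\lambda2M_2$, since $J^0_\tau$ is then the dilation of ratio $(1+\lambda\tau)^{-1}$.

We now turn to the optimality of~\eqref{eq:main}. Gaussian measures show that its right-hand side cannot be multiplied by any constant smaller than $1$ (Subsection~\ref{sub:gauss}). Two natural questions remain. Is the term $Kt$ necessary? And, for fixed $\alpha$, does Hypothesis~\ref{hyp} provide a rate of convergence towards $\rho^\alpha$ as $\tau\to0$? The lack of such a rate is pointed out in~\cite{BC}. One example answers both questions.

\begin{theorem}[Lower bounds]\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Let $d=1$, let $\alpha,\tau,K>0$ with $K\tau\le1$, let $n\ge1$ and $t=n\tau$. There exist $\F$ satisfying Hypothesis~\ref{hyp} with $\lambda=0$ and this value of $K$, and $\mu_0\in\Pd(\R)$ with
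\begin{equation}\label{eq:data}
\F(\mu_0)=0,\qquad|\partial\F|^2(\mu_0)\le C\alpha K,\qquad I(\mu_0)\le\frac{CK}\alpha,\qquad M_2(\mu_0)\le C\alpha\Big(\frac1K+Kt^2\Big),
\end{equation}
such that $H(\mu_0)-H(J^\alpha_{n,\tau}(\mu_0))\le C\ln(1+Kt)$ and
\begin{align}
W_2\big(J^0_{n,\tau}(\mu_0),J^\alpha_{n,\tau}(\mu_0)\big)&\ge c\,t\sqrt{\alpha K},\label{eq:lower1}\\
W_2\big(\rho^\alpha(t),J^\alpha_{n,\tau}(\mu_0)\big)&\ge c\,t\sqrt{\alpha K}-\sqrt{\alpha t}.\label{eq:lower2}
\end{align}
\end{theorem}

By~\eqref{eq:lower1}, estimate~\eqref{eq:main} is attained up to a universal constant for all $\alpha$, $\tau$, $n$ and $0<K\le1/\tau$. Since the entropy term is only logarithmic in this example, $Kt$ cannot be replaced by $o(Kt)$ as $Kt\to\infty$.

Next, take $\alpha=t=1$ and $K=4/c^2$ in~\eqref{eq:lower2}. The distance to $\rho^\alpha(t)$ is then at least $1$ for every $n\ge K$, while the quantities in~\eqref{eq:data}, and hence also $|H(\mu_0)|$, stay bounded. So there is no rate of convergence towards $\rho^\alpha$ depending only on these quantities and on $\lambda,K,\alpha,t$.

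\begin{remark}
Two points are not settled here. First, if the Fisher information is discarded from~\eqref{eq:main}, the best constant in front of the right-hand side lies in $[\frac12,1]$, and we do not determine it. The value $\frac12$ is that of the continuous-time bound of Coudreuse, presented in~\cite{BC}. Second, the functional of Theorem~\ref{thm:lower} depends on $\tau$ and is not of the form~\eqref{eq:explicit}. It does not contradict~\cite{BHS}, and it does not exclude a rate for that particular class.
\end{remark}

\subsection{Comments on the hypothesis and on earlier work}
Hypothesis~\ref{hyp} is checked in~\cite{BC} for a large class of functionals~\eqref{eq:explicit}. It includes the case where $V$ and $W$ are nonnegative with Lipschitz gradients, $W$ is even, and $f(s)=s\ln s$ or $f(s)=s^p/(p-1)$ with $p>1$.

As is customary, we ask for convexity along \emph{some} generalized geodesic with given base and endpoints. In~\cite{BC} the inequality is written for all of them. The two requirements coincide for absolutely continuous bases. For a Dirac base, the second one would mean convexity along every coupling, which rules out internal energies~\cite{DFN}. Our upper bounds hold under either reading, and Theorem~\ref{thm:lower} refers to the customary one.

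The question of whether the JKO step is a contraction goes back to~\cite{AGS}; see also~\cite{CC,AM} and the account in~\cite{DFN}. The inequalities of~\cite{AGS} and~\cite{CC} contain an additive error, involving respectively the energy and the slope. The former is the origin of the first term in~\eqref{eq:BC}. Contraction is known in dimension one, for functionals that are convex along all couplings~\cite{CSS,DFN}, and under the two-base convexity of Di Marino, Farinelli and Naldi~\cite{DFN}. Under convexity along generalized geodesics alone, these authors obtain local $\frac12$-H\"older continuity. Very recently, Han and Zhu~\cite{HZ} used a second variation method to prove nonexpansiveness for a class of internal energies satisfying McCann's condition, and for certain constrained projections. We claim no priority for those cases. To our knowledge, the general statement of Theorem~\ref{thm:contraction} is new. Its proof uses no regularity of the minimizers and no particular form of $\F$.

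\subsection{Structure of the article}
Section~\ref{sec:prelim} collects definitions and known facts. Theorems~\ref{thm:contraction} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Corollary~\ref{cor:rate} in Section~\ref{sec:cor}. Section~\ref{sec:opt} deals with optimality and contains the proof of Theorem~\ref{thm:lower}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{The Wasserstein distance}
The quantity $W_2^2(\mu,\nu)$ is the minimum of $\E|X-Y|^2$ over the random variables $X,Y$ of laws $\mu,\nu$. If $(X,Y)$ is optimal and both laws are absolutely continuous, so is the law of $(1-s)X+sY$ for all $s\in[0,1]$, see~\cite{McCann}.

We will bound distances by means of test functions. The argument below comes from the proof of~\cite[Theorem~8.3.1]{AGS}, and our use of it is in the spirit of Kuwada's duality~\cite{Kuwada}.

\begin{lemma}\label{lem:dual}
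Let $(\nu_s)_{s\in[0,1]}$ be a narrowly continuous curve in $\Pd(\R^d)$ and $L\ge0$. Assume that for all $\varphi\in C_c^\infty(\R^d)$ and $0\le a<b\le1$,
\[
\left|\int\varphi\diff\nu_b-\int\varphi\diff\nu_a\right|\le L\int_a^b\|\nabla\varphi\|_{L^2(\nu_s)}\diff s.
\]
Then $W_2(\nu_0,\nu_1)\le L$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty((0,1)\times\R^d)$ and $s_i=i/N$. By telescoping,
\[
\sum_{i=0}^{N-1}\int(\psi_{s_{i+1}}-\psi_{s_i})\diff\nu_{s_{i+1}}=-\sum_{i=0}^{N-1}\int\psi_{s_i}\diff(\nu_{s_{i+1}}-\nu_{s_i}).
\]
We apply the assumption to each term on the right and let $N\to\infty$. This gives
\[
\left|\int_0^1\!\!\int\partial_s\psi\diff\nu_s\diff s\right|\le L\int_0^1\|\nabla\psi_s\|_{L^2(\nu_s)}\diff s\le L\|\nabla\psi\|_{L^2(\mathrm d\nu_s\mathrm ds)}.
\]
By the Riesz theorem, there is a vector field $v$ with $\|v\|_{L^2(\mathrm d\nu_s\mathrm ds)}\le L$ and $\partial_s\nu+\operatorname{div}(\nu v)=0$. A narrowly continuous solution of this equation satisfies $W_2(\nu_a,\nu_b)\le\int_a^b\|v_s\|_{L^2(\nu_s)}\diff s\le L$ for $0<a<b<1$, by~\cite[Theorem~8.3.1]{AGS}. The narrow lower semicontinuity of $W_2$ extends this to $a=0$ and $b=1$.
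\end{proof}

\subsection{The entropy and the Fisher information}
We set $H(\rho)=\int\rho\ln\rho$ and $I(\rho)=4\int|\nabla\sqrt\rho|^2$, with the value $+\infty$ when $\rho$ has no density, respectively when $\sqrt\rho\notin H^1$. The relative entropy is denoted by $H(\cdot\|\cdot)$. For $\rho,\rho'\in\Pd(\R^d)$, we will use the classical inequalities
\begin{gather}
-\frac d2\ln\frac{2\pi e\,M_2(\rho)}{d}\le H(\rho)\le\frac d2\ln\frac{I(\rho)}{2\pi e\,d},\label{eq:stam}\\
H(\rho)-H(\rho')\le\sqrt{I(\rho)}\,W_2(\rho,\rho'),\qquad W_2(\rho,\rho*\sigma_s)\le\frac s2\sqrt{I(\rho)},\label{eq:hwi}
\end{gather}
where $I(\rho)<+\infty$ in~\eqref{eq:hwi}. The first line consists of the extremality of Gaussians and Stam's inequality~\cite{Stam}. The second one consists of the HWI inequality~\cite{OV} and of the fact that the heat flow has nonincreasing speed $\frac12\sqrt I$.

\subsection{The Schr\"odinger cost}\label{sub:sch}
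For $\varepsilon>0$, $\Sch^\varepsilon(\mu,\nu)$ is the infimum of $\varepsilon H(\gamma\|R_\varepsilon)$ over the couplings $\gamma$ of $\mu$ and $\nu$, where $R_\varepsilon$ has density $\sigma_\varepsilon(y-x)$. It is finite exactly when $H(\mu)$ and $H(\nu)$ are. Disintegrating $\gamma=\mu\otimes\gamma^x$, we get
\begin{equation}\label{eq:A}
\frac{\Sch^{\alpha\tau}(\mu,\nu)}\tau=\alpha H(\mu)+\alpha\A^{\alpha\tau}(\mu,\nu),\qquad\A^\varepsilon(\mu,\nu):=\inf_\gamma\int H\big(\gamma^x\|\sigma_\varepsilon(\cdot-x)\big)\diff\mu(x).
\end{equation}
Talagrand's inequality~\cite{Talagrand}, applied to each $\gamma^x$, and the joint convexity of $W_2^2$ give
\begin{equation}\label{eq:talagrand}
W_2^2(\nu,\mu*\sigma_\varepsilon)\le2\varepsilon\A^\varepsilon(\mu,\nu).
\end{equation}
Finally, the dynamic formulation of the Schr\"odinger problem (\cite{GLR}, see also~\cite[Section~2.3]{BC}) implies that, if $\mu$ and $\nu$ have finite entropy and $(\bar\rho_s)_{s\in[0,\tau]}$ is their entropic interpolation, then
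\begin{equation}\label{eq:schlower}
\frac{\Sch^{\alpha\tau}(\mu,\nu)}\tau\ge\frac{W_2^2(\mu,\nu)}{2\tau}+\frac\alpha2\big(H(\mu)+H(\nu)\big)+\frac{\alpha^2}8\int_0^\tau I(\bar\rho_s)\diff s.
\end{equation}

\subsection{Convexity along generalized geodesics and existence of minimizers}

\begin{definition}\label{def:convex}
The functional $\F$ is $\lambda$-convex along generalized geodesics if, for all $\mu,\nu_0,\nu_1\in\Pd(\R^d)$, there are random variables $X,Y_0,Y_1$ with these laws such that $(X,Y_0)$ and $(X,Y_1)$ are optimal and the law $\nu_r$ of $(1-r)Y_0+rY_1$ satisfies
\[
\F(\nu_r)\le(1-r)\F(\nu_0)+r\F(\nu_1)-\frac\lambda2r(1-r)\E|Y_1-Y_0|^2,\qquad r\in[0,1].
\]
\end{definition}

Let $\F$ and $\tau$ be as in Theorem~\ref{thm:contraction}. From now on, we write
\[
q:=1+\lambda\tau>0,\qquad\Phi_\mu(\rho):=\frac{W_2^2(\mu,\rho)}{2\tau}+\F(\rho).
\]
Along the curves of Definition~\ref{def:convex}, $\Phi_\mu$ is $\frac q\tau$-convex. Hence it has at most one minimizer.

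When $\mu$ is absolutely continuous, we use the Hilbertian description of~\cite[Sections~2.5 and~2.6]{BC}. The optimal transport maps issued from $\mu$ form a closed convex cone $\mathcal C(\mu)\subset L^2(\mu;\R^d)$. By Brenier's theorem, $T\mapsto T_\#\mu$ is a bijection from $\mathcal C(\mu)$ to $\Pd(\R^d)$. The function $T\mapsto\Phi_\mu(T_\#\mu)$ is proper, l.s.c.\ and $\frac q\tau$-convex on $\mathcal C(\mu)$. It therefore has a minimizer $T_0$, we have $J^0_\tau(\mu)=(T_0)_\#\mu$, and
\begin{equation}\label{eq:growth}
\Phi_\mu(T_\#\mu)-\Phi_\mu(J^0_\tau(\mu))\ge\frac q{2\tau}\|T-T_0\|^2_{L^2(\mu)}\ge\frac q{2\tau}W_2^2\big(T_\#\mu,J^0_\tau(\mu)\big),\qquad T\in\mathcal C(\mu).
\end{equation}

As for the entropic scheme, assume points (1) and (2) of Hypothesis~\ref{hyp} and $q>0$. It is proved in~\cite[Section~2.6]{BC} that~\eqref{EJKO} has a minimizer, of finite entropy, provided that $H(\mu)<+\infty$ and that some measure has finite energy and entropy. By point (3), $\rho*\sigma_1$ is such a measure whenever $\F(\rho)<+\infty$. So the entropic iterates of Theorem~\ref{thm:main} exist.

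\section{Proof of the main result}\label{sec:main}

\subsection{Sketch of proof}
Let $\mu_k:=J^\alpha_{k,\tau}(\mu_0)$ and $u_k:=W_2(J^0_{k,\tau}(\mu_0),\mu_k)$. We start from the decomposition used in~\cite{BC}:
\begin{equation}\label{eq:split}
u_{k+1}\le\underbrace{W_2\big(J^0_\tau(J^0_{k,\tau}(\mu_0)),J^0_\tau(\mu_k)\big)}_{\text{(I)}}+\underbrace{W_2\big(J^0_\tau(\mu_k),\mu_{k+1}\big)}_{\text{(II)}}.
\end{equation}
Term (II) is treated as in~\cite{BC}. The improvement comes from term (I), that is, from Theorem~\ref{thm:contraction}.

The difficulty in that theorem is that~\eqref{eq:growth} only compares maps issued from the same measure. To get around it, we let the optimal value of~\eqref{JKO} depend on two parameters. The first one, $s$, moves the starting measure along a geodesic. The second one, $h$, adds $h\int\varphi\diff\rho$ to the energy. The derivative in $h$ is the integral of $\varphi$ against the minimizer, and we want to know how it varies with $s$. Exchanging the two variations, it suffices to know how the derivative in $s$ varies with $h$. This involves two energies but a single starting measure, so~\eqref{eq:growth} applies.

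\subsection{Bounding term (I)}
In this subsection, $\F$ and $\tau$ are as in Theorem~\ref{thm:contraction}. Fix $\varphi\in C_c^\infty(\R^d)$, let $M:=\sup\|D^2\varphi\|$, and consider $h\ge0$ with $\tau hM<q$. The functional
\[
\F^h(\rho):=\F(\rho)+h\int\varphi\diff\rho
\]
is proper, $W_2$-l.s.c.\ and $(\lambda-hM)$-convex along generalized geodesics.

\begin{lemma}\label{lem:sensitivity}
Let $\mu\in\Pd(\R^d)$ be absolutely continuous, and let $T_h\in\mathcal C(\mu)$ be the optimal map from $\mu$ to its JKO step for $\F^h$. Then
\[
\|T_h-T_0\|_{L^2(\mu)}\le\frac{\tau h}{q-\tau hM}\,\|\nabla\varphi\|_{L^2(J^0_\tau(\mu))}.
\]
\end{lemma}

\begin{proof}
Let $D:=\|T_h-T_0\|_{L^2(\mu)}$. We write~\eqref{eq:growth} for $\F$ with $T=T_h$, then for $\F^h$ with $T=T_0$, and we add the two inequalities. The values of $\Phi_\mu$ cancel, and Taylor's formula at $T_0(x)$ gives
\[
\Big(\frac q\tau-\frac{hM}2\Big)D^2\le h\int\big(\varphi(T_0)-\varphi(T_h)\big)\diff\mu\le h\|\nabla\varphi\circ T_0\|_{L^2(\mu)}\,D+\frac{hM}2D^2.
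\]
The claim follows, since $(T_0)_\#\mu=J^0_\tau(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
We first assume that $\mu$ and $\mu'$ are absolutely continuous. Let $(X,X')$ be an optimal coupling, $\xi:=X'-X$ and $X_s:=X+s\xi$. For $s\in[0,1]$, the law $\mu^s$ of $X_s$ is absolutely continuous. Set
\[
G(s,h):=\min_\rho\left\{\frac{W_2^2(\mu^s,\rho)}{2\tau}+\F^h(\rho)\right\}.
\]
We call $\nu_{s,h}$ the minimizer, $T_{s,h}$ the optimal map from $\mu^s$ to $\nu_{s,h}$, and $\nu_s:=\nu_{s,0}=J^0_\tau(\mu^s)$.

\smallskip
\noindent\emph{Step 1: the derivative in $h$.} Using each of $\nu_{s,h}$ and $\nu_s$ as a competitor for the other problem, we find for $h>0$
\[
\int\varphi\diff\nu_{s,h}\le\frac{G(s,h)-G(s,0)}h\le\int\varphi\diff\nu_s.
\]
By Lemma~\ref{lem:sensitivity}, $\nu_{s,h}\to\nu_s$ as $h\downarrow0$. Hence, for every $s\in[0,1]$,
\begin{equation}\label{eq:dh}
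\lim_{h\downarrow0}\frac{G(s,h)-G(s,0)}h=\int\varphi\diff\nu_s.
\end{equation}

\noindent\emph{Step 2: the derivative in $s$.} For $s,s'\in[0,1]$, the pair $(X_{s'},T_{s,h}(X_s))$ is a coupling of $\mu^{s'}$ and $\nu_{s,h}$. Expanding the square,
\[
G(s',h)\le G(s,h)+(s'-s)\,p(s,h)+\frac{(s'-s)^2}{2\tau}\E|\xi|^2,\qquad p(s,h):=\frac1\tau\E\big[\xi\cdot(X_s-T_{s,h}(X_s))\big].
\]
Thus the graph of $s\mapsto G(s,h)-\frac{s^2}{2\tau}\E|\xi|^2$ has a supporting line from above at every point of $[0,1]$, endpoints included. This function is therefore concave and Lipschitz. Consequently, $G(\cdot,h)$ is Lipschitz, with derivative $p(\cdot,h)$ almost everywhere.

\smallskip
\noindent\emph{Step 3: exchanging the two variations.} For $0\le a<b\le1$, Step 2 gives
\begin{equation}\label{eq:exchange}
\frac{G(b,h)-G(b,0)}h-\frac{G(a,h)-G(a,0)}h=\int_a^b\frac{p(s,h)-p(s,0)}h\diff s.
\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:sensitivity},
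\begin{equation}\label{eq:dp}
\frac{|p(s,h)-p(s,0)|}h\le\frac{W_2(\mu,\mu')}{\tau h}\|T_{s,h}-T_{s,0}\|_{L^2(\mu^s)}\le\frac{W_2(\mu,\mu')}{q-\tau hM}\|\nabla\varphi\|_{L^2(\nu_s)}.
\end{equation}
Let us first bound the last norm by $\|\nabla\varphi\|_\infty$ and let $h\downarrow0$ in~\eqref{eq:exchange}. By~\eqref{eq:dh}, $s\mapsto\int\varphi\diff\nu_s$ is Lipschitz. Since $\varphi\in C_c^\infty(\R^d)$ is arbitrary and the $\nu_s$ are probability measures, $(\nu_s)$ is narrowly continuous. In particular $s\mapsto\|\nabla\varphi\|_{L^2(\nu_s)}$ is continuous. Using now~\eqref{eq:dp} as it stands, we obtain in the limit
\[
\left|\int\varphi\diff\nu_b-\int\varphi\diff\nu_a\right|\le\frac{W_2(\mu,\mu')}q\int_a^b\|\nabla\varphi\|_{L^2(\nu_s)}\diff s.
\]
Lemma~\ref{lem:dual} yields $W_2(\nu_0,\nu_1)\le W_2(\mu,\mu')/q$, which is the announced inequality.

\smallskip
\noindent\emph{Step 4: general measures.} Let $\mu\in\Pd(\R^d)$, and let $(\eta_j)$ be absolutely continuous measures converging to $\mu$ in $W_2$. By Step 3, $(J^0_\tau(\eta_j))$ is a Cauchy sequence. Its limit $\nu$ satisfies, for every $\rho\in\Pd(\R^d)$,
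\[
\Phi_\mu(\nu)\le\liminf_j\Phi_{\eta_j}(J^0_\tau(\eta_j))\le\lim_j\Phi_{\eta_j}(\rho)=\Phi_\mu(\rho).
\]
So $\nu$ is the unique minimizer of $\Phi_\mu$, and the Lipschitz estimate passes to the limit.
\end{proof}

In the notation of~\eqref{eq:split}, we have proved that
\begin{equation}\label{eq:I}
\text{(I)}\le u_k/q.
\end{equation}

\subsection{Bounding term (II)}
The next estimate is due to Baradat and Cherf~\cite[Sections~3.4 and~5.3]{BC}. We include a short proof.

\begin{proposition}\label{prop:II}
In the setting of Theorem~\ref{thm:main}, for all $k\ge0$,
\[
W_2^2\big(J^0_\tau(\mu_k),\mu_{k+1}\big)\le\frac{\alpha\tau}qD_k,\qquad D_k:=H(\mu_k)-H(\mu_{k+1})+K\tau-\frac\alpha4\int_{k\tau}^{(k+1)\tau}I(\bar\rho_s)\diff s.
\]
In particular, $D_k\ge0$.
\end{proposition}

\begin{proof}
The measure $\mu_k$ has finite entropy, so it is absolutely continuous. Let $T_0$ be the optimal map from $\mu_k$ to $\nu:=J^0_\tau(\mu_k)$. The kernel $\gamma^x=\sigma_{\alpha\tau}(\cdot-T_0(x))$ sends $\mu_k$ to $\nu*\sigma_{\alpha\tau}$, and its entropy relative to $\sigma_{\alpha\tau}(\cdot-x)$ is $|T_0(x)-x|^2/(2\alpha\tau)$. The minimality of $\mu_{k+1}$, formula~\eqref{eq:A} and point (3) of Hypothesis~\ref{hyp} thus give
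\[
\frac{\Sch^{\alpha\tau}(\mu_k,\mu_{k+1})}\tau+\F(\mu_{k+1})\le\alpha H(\mu_k)+\Phi_{\mu_k}(\nu)+\frac{K\alpha\tau}2.
\]
Together with~\eqref{eq:schlower}, this implies $\Phi_{\mu_k}(\mu_{k+1})-\Phi_{\mu_k}(\nu)\le\frac\alpha2D_k$. We conclude by~\eqref{eq:growth}.
\end{proof}

\subsection{Conclusion}
By~\eqref{eq:split}, \eqref{eq:I} and Proposition~\ref{prop:II}, we have $u_{k+1}\le u_k/q+\sqrt{\alpha\tau D_k/q}$. Since $u_0=0$, an induction and the Cauchy--Schwarz inequality give
\[
u_n\le\sqrt{\alpha\tau}\sum_{k=0}^{n-1}q^{-(n-1-k)-\frac12}\sqrt{D_k}\le\Big(\alpha\,\Theta_n\sum_{k=0}^{n-1}D_k\Big)^{1/2}.
\]
The sum of the $D_k$ is the bracket in~\eqref{eq:main}. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Corollary~\ref{cor:rate}}\label{sec:cor}
Let $\tau=t/n$. Since $\lambda_-\tau\le\frac12$, we have $q^{-1}\le e^{2\lambda_-\tau}$, and so $\Theta_n\le te^{4\lambda_-t}$. The sequence $(J^0_{n,t/n}(\mu_0))_{n>2\lambda_-t}$ converges in $W_2$ by~\cite[Theorem~4.0.4]{AGS}, so its second moments are bounded by some $S^2$.

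Let $u$ be the distance between the two schemes after $n$ steps. Then $M_2(J^\alpha_{n,t/n}(\mu_0))\le(S+u)^2$, and~\eqref{eq:stam} gives
\[
-H(J^\alpha_{n,t/n}(\mu_0))\le\frac d2\ln\frac{2\pi e}d+d\,(S+u).
\]
Theorem~\ref{thm:main} now implies $u^2\le C_0\alpha(1+u)$, with $C_0$ independent of $n$ and $\alpha$. Therefore $u\le\sqrt{C_0\alpha}+C_0\alpha$, which is the first claim. The second one follows from the triangle inequality and from the estimate
\[
W_2\big(\rho^0(t),J^0_{n,t/n}(\mu_0)\big)\le\frac t{\sqrt2\,n}|\partial\F|(\mu_0),
\]
which holds for $\lambda\ge0$ by~\cite[Theorem~4.0.4]{AGS}.\qed

\section{Optimality of the inequalities}\label{sec:opt}

\subsection{The Gaussian case}\label{sub:gauss}
As in~\cite{BC}, we first test the estimate on Gaussians. Take $\F=0$, $\lambda=K=0$ and $\mu_0=\sigma_a$. The classical scheme is stationary, and $\bar\rho_s=\sigma_{a+\alpha s}$. With $r=\alpha t/a$, the two sides of~\eqref{eq:main} are
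\[
da\big(\sqrt{1+r}-1\big)^2\qquad\text{and}\qquad\frac{da}4\,r\ln(1+r).
\]
For any $\alpha$, $\tau$ and $n$, their ratio tends to $1$ as $a\to\infty$. Without the Fisher information term, it tends to $\frac12$.

\subsection{A one-dimensional model}
The rest of the section proves Theorem~\ref{thm:lower}. Our energy gathers a small part of the mass into two narrow clusters, and pulls one of them away from the other. Under the classical scheme, the clusters separate at constant speed. Under the entropic scheme, they stay together. The underlying effect, namely that entropic transport tends to merge nearby atoms, is familiar in clustering~\cite{RGF}.

Until the end of Subsection~\ref{sub:end}, we take $d=1$ and $\alpha=\tau=1$, and we write $\sigma=\sigma_1$ and $\A=\A^1$. Let $Q_\rho$ be the quantile function of $\rho$. Recall that $\rho\mapsto Q_\rho$ is an isometry from $\Pd(\R)$ onto the cone of nondecreasing functions of $L^2(0,1)$. Given $m\in(0,1)$, let
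\[
U_0=(0,1-m),\qquad U_-=(1-m,1-\tfrac m2),\qquad U_+=(1-\tfrac m2,1).
\]
We call $y_\pm(\rho)$ the average of $Q_\rho$ over $U_\pm$. The center, the half-distance and the width of the clusters are
\[
b=\frac{y_++y_-}2,\qquad\ell=\frac{y_+-y_-}2\ge0,\qquad w=\Big(\frac1m\sum_\pm\int_{U_\pm}(Q_\rho-y_\pm)^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lip}
|y_\pm(\rho)-y_\pm(\rho')|\le\sqrt{2/m}\;W_2(\rho,\rho'),\qquad\sqrt m\,|\ell(\rho)-\ell(\rho')|\le W_2(\rho,\rho').
\end{equation}
For a large constant $\kappa$, to be chosen later, we define
\begin{equation}\label{eq:model}
\F(\rho):=m\Big(\frac\kappa2w(\rho)^2-\frac{y_+(\rho)}{10}\Big)=\frac\kappa2\sum_\pm\int_{U_\pm}(Q_\rho-y_\pm)^2-\frac15\int_{U_+}Q_\rho.
\end{equation}

\begin{proposition}\label{prop:model}
The functional~\eqref{eq:model} satisfies Hypothesis~\ref{hyp} with $\lambda=0$ and $K=\kappa m$. Moreover, $y_+$ and $b$ do not decrease under convolution with $\sigma_s$.
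\end{proposition}

\begin{proof}
Narrow convergence with bounded second moments implies the convergence of the quantile functions almost everywhere and in $L^1$. So point (1) follows from Fatou's lemma. Point (2) holds because $\F$ is a convex function of $Q_\rho$, and $(Q_\mu,Q_{\nu_0},Q_{\nu_1})$ is an admissible triple in Definition~\ref{def:convex}.

If $Y$ has law $\rho$, its conditional mean on an event of probability $m/2$ is at most $y_+(\rho)$, and on an event of probability $m$ it is at most $b(\rho)$. We apply this to $Y=Q_\rho(\mathsf u)+\sqrt s\,N$, with $\mathsf u$ uniform on $(0,1)$ and $N$ an independent standard Gaussian, and to the events $\{\mathsf u\in U_+\}$ and $\{\mathsf u>1-m\}$. This proves the last assertion.

To get point (3), it remains to show that for every interval $U=(p,p')\subset(0,1)$, the function
\[
\mathcal V(s):=\int_U(Q_s-\bar Q_s)^2,\qquad Q_s:=Q_{\rho*\sigma_s},\qquad\bar Q_s:=\frac1{|U|}\int_UQ_s,
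\]
satisfies $\mathcal V(s)\le\mathcal V(0)+|U|s$. By approximation, we may assume $0<p<p'<1$. For $s>0$, $\rho*\sigma_s$ is smooth and positive. Hence $Q_s(u)$ is smooth in $(s,u)$, and the heat equation reads $\partial_sQ_s=-\frac12\partial_ug_s$, where $g_s:=(\rho*\sigma_s)\circ Q_s=1/\partial_uQ_s>0$. Integrating by parts,
\[
\mathcal V'(s)=-\int_U(Q_s-\bar Q_s)\,\partial_ug_s=|U|-\big[(Q_s-\bar Q_s)g_s\big]_p^{p'}\le|U|,
\]
because $Q_s(p)\le\bar Q_s\le Q_s(p')$. We conclude by the continuity of $\mathcal V$ at $s=0$.
\end{proof}

\subsection{The classical scheme and the continuous level}

\begin{proposition}\label{prop:separate}
Let $\F$ be given by~\eqref{eq:model} and let $\mu_0\in\Pd(\R)$ have finite entropy. For all $n\ge1$,
\[
\ell\big(J^0_{n,1}(\mu_0)\big)=\ell\big(\rho^0(n)\big)=\ell(\mu_0)+\frac n{10},\qquad W_2\big(\rho^0(n),\rho^1(n)\big)\le\sqrt n.
\]
\end{proposition}

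\begin{proof}
Consider a JKO step of length $h$ from a measure of quantile function $Q$. The minimizer over the whole of $L^2(0,1)$ equals
\[
Q\ \text{ on }U_0,\qquad y_-+\frac{Q-y_-}{1+\kappa h}\ \text{ on }U_-,\qquad y_++\frac h5+\frac{Q-y_+}{1+\kappa h}\ \text{ on }U_+.
\]
This function is nondecreasing, so it is the quantile function of the JKO step. Hence each step increases $\ell$ by $h/10$. Taking $h=1$, and then $h\to0$, we get the first claim.

Let $Q^0$ and $Q^1$ be the quantile functions of $\rho^0$ and $\rho^1$, and view $\F$ and $H$ as functions of the quantile function. At almost every time, the evolution variational inequalities~\cite[Theorem~4.0.4]{AGS} state that for every nondecreasing $R\in L^2(0,1)$,
\[
\langle\dot Q^0,Q^0-R\rangle\le\F(R)-\F(Q^0),\qquad\langle\dot Q^1,Q^1-R\rangle\le\F(R)-\F(Q^1)+\tfrac12\big(H(R)-H(Q^1)\big).
\]
In the second inequality, take $R=(1-r)Q^1+rQ^0$ with $0<r<1$. The corresponding measure is the image of $\rho^1$ by a map $T$ such that $x\mapsto T(x)-(1-r)x$ is nondecreasing. The change of variables formula then gives $H(R)\le H(Q^1)-\ln(1-r)$. Using the convexity of $\F$, dividing by $r$ and letting $r\to0$, we find
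\[
\langle\dot Q^1,Q^1-Q^0\rangle\le\F(Q^0)-\F(Q^1)+\tfrac12.
\]
Adding the first inequality with $R=Q^1$ yields $\frac{\mathrm d}{\mathrm dt}\|Q^1-Q^0\|^2_{L^2}\le1$.
\end{proof}

\subsection{One step of the entropic scheme}
To express that the rest of the mass is far from the clusters, we introduce
\[
\zeta(\rho):=\frac1m\int_{U_0}\exp\Big(-\frac{(Q_\rho-b(\rho))^2}8\Big).
\]

\begin{proposition}\label{prop:trap}
There is a universal constant $\kappa\ge16$ such that the following holds, with $\Lambda:=\ln\kappa$, $\omega:=\kappa^{-1/4}$ and $\eta:=e^{-2\Lambda^2}$. Let $m\in(0,1)$, and let $\mu\in\Pd(\R)$ have finite entropy and satisfy
\[
\ell(\mu)\le\tfrac12,\qquad w(\mu)\le\omega,\qquad\zeta(\mu)\le\eta.
\]
Then every minimizer $\nu$ in~\eqref{EJKO} satisfies
\[
\ell(\nu)\le\tfrac12,\qquad w(\nu)\le\omega,\qquad|b(\nu)-b(\mu)|\le\tfrac12,\qquad W_2^2(\nu,\mu*\sigma)\le2m\Lambda.
\]
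\end{proposition}

\begin{proof}
In this proof, $C$ is an absolute constant, and $o(1)$ tends to $0$ as $\kappa\to\infty$, uniformly in $m$, $\mu$ and $\nu$. A translation changes $\F$ by a constant, so we may assume $b(\mu)=0$. With $a:=\ell(\mu)\le\frac12$, we then have $y_\pm(\mu)=\pm a$, and $Q_\mu\le0$ on $U_0$. The letters $y_\pm,b,\ell,w$ without argument refer to $\nu$. By~\eqref{eq:A}, $\nu$ minimizes $\A(\mu,\cdot)+\F$.

\smallskip
\noindent\emph{Step 1: an upper bound on the optimal value.} Let $\nu_*$ be the probability measure of density
\[
\frac1{2z}e^{-\frac\kappa2(|y|-\omega)^2}\mathbf 1_{|y|<2\omega},\qquad z:=\int_{-\omega}^\omega e^{-\frac\kappa2y^2}\diff y=\sqrt{\frac{2\pi}\kappa}\,(1+o(1)).
\]
Since $\mu$ has no atom, we can define a kernel as follows. If $x\in Q_\mu(U_-\cup U_+)$, then $\gamma^x:=\nu_*$. If $x\in Q_\mu(U_0)$, then $\gamma^x$ is the Gaussian $\sigma(\cdot-x)$ conditioned on $(-\infty,-1)$. Let $\nu'$ be the second marginal of $\mu\otimes\gamma^x$.

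As $2\omega\le1$, the two clusters of $\nu'$ are the two halves of $m\nu_*$. Therefore $y_+(\nu')=\omega\ge0$ and $H(\nu_*)+\frac\kappa2w(\nu')^2=-\ln(2z)$. Moreover,
\[
H\big(\nu_*\|\sigma(\cdot-x)\big)=H(\nu_*)+\tfrac12\ln(2\pi)+\tfrac12x^2+\tfrac12M_2(\nu_*),
\]
where $M_2(\nu_*)=o(1)$, and the average of $Q_\mu^2$ over $U_-\cup U_+$ is $a^2+w(\mu)^2=a^2+o(1)$. For $x\le0$, the relative entropy of the conditioned Gaussian is $-\ln\mathbb P(x+N<-1)\le Ce^{-x^2/8}$, so $U_0$ contributes at most $Cm\eta$. Altogether,
\begin{equation}\label{eq:upper}
\frac{\A(\mu,\nu)+\F(\nu)}m\le\frac{\A(\mu,\nu')+\F(\nu')}m\le\frac\Lambda2-\ln2+\frac{a^2}2+o(1).
\end{equation}

\noindent\emph{Step 2: a priori bounds.} Let $X$ have law $\mu$ and be independent of $N$. Since $\E(x+N)_+\le Ce^{-x^2/8}$ for $x\le0$, we have for large $\kappa$
\[
y_+(\mu*\sigma)\le\frac2m\E(X+N)_+\le2\sqrt{a^2+\omega^2+1}+C\eta\le3.
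\]
Also $b(\mu*\sigma)\ge0$ by Proposition~\ref{prop:model}, so that $|y_\pm(\mu*\sigma)|\le3$. Let $A:=\A(\mu,\nu)/m$. By~\eqref{eq:talagrand} and~\eqref{eq:lip}, $|y_\pm|\le3+2\sqrt A$. For large $\kappa$, \eqref{eq:upper} then implies
\[
A+\frac\kappa2w^2\le\frac\Lambda2+\frac{3+2\sqrt A}{10},
\]
and consequently
\begin{equation}\label{eq:apriori}
A\le\Lambda,\qquad w\le\sqrt{2\Lambda/\kappa}\le\omega,\qquad|y_\pm|\le\Lambda.
\end{equation}
In view of~\eqref{eq:talagrand}, this proves the second and the fourth claims.

\smallskip
\noindent\emph{Step 3: a lower bound on the optimal value.} As $\nu$ has no atom, $\R$ splits into three consecutive intervals $E_0,E_-,E_+$ of $\nu$-measures $1-m,\frac m2,\frac m2$. Let $\theta:=\kappa/(1+\kappa)$. Define $g:=0$ on $E_0$ and
\[
g(y):=\Lambda+\tfrac12\ln(1+\kappa)+\tfrac\theta2y_\pm^2-\tfrac\kappa2(y-y_\pm)^2\qquad\text{for }y\in E_\pm.
\]
The inequality $H(P\|R)\ge\int g\diff P-\ln\int e^g\diff R$, applied in~\eqref{eq:A}, gives $\A(\mu,\nu)\ge\int g\diff\nu-\int\ln(\sigma*e^g)\diff\mu$. Bounding $e^g$ by the sum of its three expressions and computing the Gaussian integrals, we get $\sigma*e^g\le1+Z$, where
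\[
Z(x):=\sum_\pm e^{\Lambda+\theta xy_\pm-\frac\theta2x^2}=2e^{\Lambda+\theta bx-\frac\theta2x^2}\cosh(\theta\ell x).
\]
Since $\frac12(y_+^2+y_-^2)=b^2+\ell^2$ and $\ln(1+\kappa)\ge\Lambda$, it follows that
\begin{equation}\label{eq:DV}
\frac{\A(\mu,\nu)+\F(\nu)}m\ge\frac{3\Lambda}2+\frac\theta2(b^2+\ell^2)-\frac{b+\ell}{10}-\frac1m\int_0^1\ln\big(1+Z(Q_\mu)\big).
\end{equation}

Let us estimate the last term. By~\eqref{eq:apriori} and $\theta\ge\frac12$, we have $Z(x)\le2e^{\Lambda+\Lambda^2-x^2/8}$. So the contribution of $U_0$ is at most $2e^{\Lambda+\Lambda^2}\eta=o(1)$.

Now let $x_0=\pm a$. Each exponent in the sum defining $Z$ is concave in $x$, and its derivative at $x_0$ is at most $\Lambda+1$ in absolute value. Hence $Z(x)\le Z(x_0)e^{(\Lambda+1)|x-x_0|}$. Moreover, $Z(x_0)\ge2e^{\Lambda/2-1/8}\ge e^{\Lambda/2}$. Therefore
\[
\ln(1+Z(x))\le\ln Z(x_0)+e^{-\Lambda/2}+(\Lambda+1)|x-x_0|.
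\]
We use this on $U_\pm$ with $x=Q_\mu$ and $x_0=\pm a$. As $(\Lambda+1)w(\mu)=o(1)$, we obtain
\begin{equation}\label{eq:logZ}
\frac1m\int_0^1\ln\big(1+Z(Q_\mu)\big)\le\Lambda+\ln2-\frac\theta2a^2+\ln\cosh(\theta\ell a)+o(1).
\end{equation}

\noindent\emph{Step 4: conclusion.} Combining~\eqref{eq:upper}, \eqref{eq:DV} and~\eqref{eq:logZ}, and using $1-\theta=o(1)$, we find
\[
\frac\theta2(b^2+\ell^2)-\ln\cosh(\theta\ell a)-\frac{b+\ell}{10}\le o(1).
\]
Since $a\le\frac12$, we have $\ln\cosh(\theta\ell a)\le\theta\ell^2/8$. As $\theta\ge\frac23$, this gives $\frac14(b^2+\ell^2)-\frac1{10}(b+\ell)\le o(1)$, that is,
\[
\Big(b-\frac15\Big)^2+\Big(\ell-\frac15\Big)^2\le\frac2{25}+o(1).
\]
Because $(1+\sqrt2)/5<\frac12$, we conclude that $|b|\le\frac12$ and $\ell\le\frac12$ when $\kappa$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sub:end}
We fix $\kappa$ as in Proposition~\ref{prop:trap}. The constants below may depend on $\kappa$, and are thus universal. Let $m\in(0,1)$ and $n\ge1$.

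\smallskip
\noindent\emph{The initial datum.} The probability density $\chi_r(x):=\frac1r\cos^2(\frac{\pi x}{2r})\mathbf 1_{|x|<r}$ has Fisher information $\pi^2/r^2$. For a constant $B\ge4$ to be chosen, let $L:=B(n+m^{-1/2})$ and
\[
\mu_0:=(1-m)\chi_{m^{-1/2}}+\frac m2\chi_\omega\big(\cdot-L+\tfrac12\big)+\frac m2\chi_\omega\big(\cdot-L-\tfrac12\big).
\]
The three bumps do not overlap. Hence $b(\mu_0)=L$, $\ell(\mu_0)=\frac12$, $w(\mu_0)\le\omega$, and
\begin{equation}\label{eq:init}
I(\mu_0)\le\pi^2(1+\omega^{-2})\,m,\qquad|\partial\F|^2(\mu_0)\le\Big(\kappa^2\omega^2+\frac1{50}\Big)m.
\end{equation}
For the second bound, we used the $L^2$ norm of the gradient of~\eqref{eq:model}.

\smallskip
\noindent\emph{The clusters stay together.} Let $\mu_k:=J^1_{k,1}(\mu_0)$. We show by induction that $\mu_k$ satisfies the assumptions of Proposition~\ref{prop:trap} for all $0\le k\le n$. Suppose that this holds for all indices smaller than $k$. Then $\ell(\mu_k)\le\frac12$, $w(\mu_k)\le\omega$ and $b(\mu_k)\ge L-\frac n2$. Since convolution does not increase $W_2$, we also have $W_2(\mu_k,\mu_0*\sigma_k)\le k\sqrt{2m\Lambda}$. By~\eqref{eq:hwi} and~\eqref{eq:init},
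\begin{equation}\label{eq:drift}
W_2(\mu_k,\mu_0)\le C_1n\sqrt m,
\end{equation}
with $C_1$ independent of $B$.

It remains to bound $\zeta(\mu_k)$. By~\eqref{eq:drift}, the set where $Q_{\mu_k}>Q_{\mu_0}+\frac L4$ has measure at most $16C_1^2m/B^2$. On the rest of $U_0$,
\[
b(\mu_k)-Q_{\mu_k}\ge L-\frac n2-m^{-1/2}-\frac L4\ge\frac L2,
\]
so the integrand in $\zeta(\mu_k)$ is at most $e^{-L^2/32}\le32/L^2\le32m/B^2$. Thus $\zeta(\mu_k)\le(16C_1^2+32)/B^2$. We fix $B$ so that this is at most $\eta$, and the induction is complete.

\smallskip
\noindent\emph{The estimates.} We have $\ell(\mu_n)\le\frac12=\ell(\mu_0)$. Proposition~\ref{prop:separate} and~\eqref{eq:lip} therefore give
\begin{equation}\label{eq:normalized}
W_2\big(J^0_{n,1}(\mu_0),\mu_n\big)\ge\frac{n\sqrt m}{10},\qquad W_2\big(\rho^1(n),\mu_n\big)\ge W_2\big(\rho^0(n),\mu_n\big)-\sqrt n\ge\frac{n\sqrt m}{10}-\sqrt n.
\end{equation}
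By the definition of $\mu_0$ and~\eqref{eq:drift}, both $M_2(\mu_0)$ and $M_2(\mu_n)$ are at most $C(m^{-1}+mn^2)$. Inequalities~\eqref{eq:hwi} and~\eqref{eq:stam} bound $H(\mu_0)-H(\mu_n)$ by $Cmn$ and by $\frac12\ln\big(C(1+m^2n^2)\big)$ respectively. Using the first bound if $mn\le1$ and the second one otherwise, we get
\begin{equation}\label{eq:entropy}
H(\mu_0)-H(\mu_n)\le C\ln(1+mn).
\end{equation}

\noindent\emph{Rescaling.} Let $\alpha,\tau,K$ be as in the statement, and take $m:=K\tau/\kappa$. Let $S$ be the dilation of ratio $\sqrt{\alpha\tau}$. We consider the initial datum $S_\#\mu_0$ and the energy
\[
\rho\longmapsto\alpha\big(\F(S^{-1}_\#\rho)-\F(\mu_0)\big).
\]
By Proposition~\ref{prop:model}, it satisfies Hypothesis~\ref{hyp} with $\lambda=0$ and with the constant $\kappa m/\tau=K$. In view of~\eqref{eq:A}, its two schemes of parameters $\alpha,\tau$ are the images by $S$ of those studied above. The same holds for the gradient flows, the time $t=n\tau$ corresponding to the time $n$.

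Under this rescaling, distances are multiplied by $\sqrt{\alpha\tau}$, the Fisher information by $1/(\alpha\tau)$ and the squared slope by $\alpha/\tau$, while differences of entropies are unchanged. Hence~\eqref{eq:init} and the bound on $M_2(\mu_0)$ give~\eqref{eq:data}. Since $mn\le Kt$, \eqref{eq:entropy} gives the bound on the entropy. Finally, \eqref{eq:normalized} gives~\eqref{eq:lower1} and~\eqref{eq:lower2} with $c=1/(10\sqrt\kappa)$.\qed

\begin{thebibliography}{99}

\bibitem{AM} A.~Adve and A.~R. M\'esz\'aros. On nonexpansiveness of metric projection operators on Wasserstein spaces. \emph{Adv. Calc. Var.}, 2025.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BC} A.~Baradat and S.~Cherf. A convergence rate for the entropic JKO scheme. arXiv:2604.08283, 2026.

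\bibitem{BHS} A.~Baradat, A.~Hraivoronska and F.~Santambrogio. Using Sinkhorn in the JKO scheme adds linear diffusion. arXiv:2502.12666, 2025.

\bibitem{CC} E.~A. Carlen and K.~Craig. Contraction of the proximal map and generalized convexity of the Moreau--Yosida regularization in the 2-Wasserstein metric. \emph{Math. Mech. Complex Syst.}, 1:33--65, 2013.

\bibitem{CDPS} G.~Carlier, V.~Duval, G.~Peyr\'e and B.~Schmitzer. Convergence of entropic schemes for optimal transport and gradient flows. \emph{SIAM J. Math. Anal.}, 49:1385--1418, 2017.

\bibitem{CSS} G.~Cavagnari, G.~Savar\'e and G.~E. Sodini. A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces. arXiv:2305.05211, 2023.

\bibitem{DFN} S.~Di Marino, S.~Farinelli and E.~Naldi. On the stability of proximal operators in Wasserstein spaces under different notions of convexity. arXiv:2607.08209, 2026.

\bibitem{GLR} I.~Gentil, C.~L\'eonard and L.~Ripani. About the analogy between optimal transport and minimal entropy. \emph{Ann. Fac. Sci. Toulouse Math.}, 26:569--600, 2017.

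\bibitem{HZ} B.-X. Han and Z.-N. Zhu. The coupled Bochner method in optimal transport. arXiv:2611.40681, 2026.

\bibitem{JKO} R.~Jordan, D.~Kinderlehrer and F.~Otto. The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem{Kuwada} K.~Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.}, 258:3758--3774, 2010.

\bibitem{McCann} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173:361--400, 2000.

\bibitem{Peyre} G.~Peyr\'e. Entropic approximation of Wasserstein gradient flows. \emph{SIAM J. Imaging Sci.}, 8:2323--2351, 2015.

\bibitem{RGF} K.~Rose, E.~Gurewitz and G.~C. Fox. Statistical mechanics and phase transitions in clustering. \emph{Phys. Rev. Lett.}, 65:945--948, 1990.

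\bibitem{Stam} A.~J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control}, 2:101--112, 1959.

\bibitem{Talagrand} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\end{thebibliography}

\end{document}
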